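# Finiteness of Leech trees of every fixed diameter, and an asymptotic solution of Leech's covering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Leech tree is a tree on $n$ vertices with positive integer edge weights whose pairwise distances are exactly $1,2,\dots,\binom n2$. We prove that every Leech tree has a path containing at least $\frac14\log(2n)-\frac52$ vertices of degree at least three. Hence there are only finitely many Leech trees of any given unweighted diameter, and only finitely many with any given number of leaves or branch vertices. Finiteness was previously known for diameter at most four. In the other direction, we construct weighted trees on $n$ vertices whose distances include every positive integer up to $\binom n2-O(n^{5/3}(\log n)^{1/3})$. This determines the asymptotics of the covering form of Leech's problem. Neither proof uses a computer.

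## 1. Introduction

All edge weights are positive integers, $d(u,v)$ is the weighted distance, and logarithms are natural. The *hop diameter* of a tree is the largest number of edges on a path. A *branch vertex* is a vertex of degree at least three.

A *distinct-distance tree* is a weighted tree in which different unordered pairs of distinct vertices have different distances. On $n$ vertices its largest distance is at least $\binom n2$, with equality exactly for Leech trees.

### Previous results

Leech [9] found five Leech trees, of orders $2,3,4,4,6$. Székely, Wang and Zhang [12] conjectured that there are only finitely many. The known nonexistence results are of two kinds.

*Restrictions on the order.* Taylor [13] showed that $n$ is a square or a square plus two. Computer searches excluded the orders $9$ and $11$ [12] and $16$ [1]. Recently Ghodsi [4] and, independently, Meng [11] excluded order $18$.

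*Restrictions on the shape.* Székely, Wang and Zhang [12] bounded the hop diameter and the maximum degree from above. The Leech trees of hop diameter three were determined in [14]. Luo and Yu [10] improved the degree bound and proved that there are only finitely many Leech trees of hop diameter four. Meng [11] proved that no spider of order at least five is a Leech tree, which settles the case of one branch vertex.

Leech's problem also has a covering form (see [6, §C10] and OEIS A007187). Let $\ell(n)$ be the largest $\ell$ such that some weighted tree on $n$ vertices has all of $1,\dots,\ell$ among its distances. A Leech tree of order $n$ exists if and only if $\ell(n)=\binom n2$, so the main theorem of [4] says that $\ell(18)<153$.

The best asymptotic lower bounds for $\ell(n)$ that I know of come from weighted paths, that is, from difference bases. They are about $0.376n^2$ (Golay [5]) and about $0.379n^2$ (Georgiev, Gómez-Serrano, Tao and Wagner [3]). Paths cannot do better than about $0.411n^2$ [8].

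### New results

Let $b(T)$ be the largest number of branch vertices on a path of $T$.

We also use a version of $b(T)$ that ignores small pendant subtrees. For an integer $m\ge1$, call a vertex $v$ of an $n$-vertex tree $T$ *$m$-peripheral* if some component of $T-v$ has at least $n-m$ vertices. Let $b_m(T)$ be the largest number, on any one path, of branch vertices that are not $m$-peripheral. No branch vertex is $1$-peripheral, so $b_1(T)=b(T)$.

**Theorem 1.** *Let $T$ be a distinct-distance tree on $n\ge2$ vertices with largest distance $\binom n2+g$. Then*
$$g+n\ \ge\ 2e^{-4b(T)-10}\,n^2. \tag{1}$$
*Moreover, for every integer $m\geq1$,*
$$g+mn\ \ge\ 2e^{-4b_m(T)-16}\,n^2. \tag{2}$$

Taking $g=0$ gives restrictions on Leech trees of all orders.

**Corollary 2.** *Let $T$ be a Leech tree on $n\geq2$ vertices.*

1. *Some path of $T$ contains at least $\frac14\log(2n)-\frac52$ branch vertices.*
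2. *If $T$ has hop diameter $\Delta$, then $n\le\frac12e^{4\Delta+6}$. If $T$ has $\lambda$ leaves, then $n\le\frac12e^{4\lambda+2}$.*
3. *If $S$ is any subtree of $T$, of hop diameter $\Delta$, and every component of $T-V(S)$ has at most $m$ vertices, where $m\geq 1$, then $m\ge2e^{-4\Delta-20}n$.*

*In particular, the Székely–Wang–Zhang conjecture holds in every class of trees with bounded hop diameter, with a bounded number of leaves, or with a bounded number of branch vertices.*

*Proof.* Part 1 is (1) with $g=0$. Part 2 follows from it, since $b(T)\le\Delta-1$ and $b(T)\le\lambda-2$. In part 3, every vertex outside $S$ is $m$-peripheral, and every path meets $S$ in at most $\Delta+1$ vertices. So $b_m(T)\le\Delta+1$, and (2) applies. ∎

Theorem 1 also shows that when $b(T)$ is bounded and $n$ is large, the largest distance exceeds $\binom n2$ by a positive proportion.

Our second theorem solves the covering problem asymptotically. A *caterpillar* is a tree consisting of a path, called its *spine*, together with leaves attached to that path.

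**Theorem 3.** *As $n\to\infty$,*
$$\ell(n)=\binom n2-O\!\left(n^{5/3}(\log n)^{1/3}\right).$$
*The lower bound is achieved by caterpillars. Moreover, for each fixed $\varepsilon\in(0,\frac12)$ and all large $n$, there is a weighted caterpillar on $n$ vertices, of hop diameter $O(\varepsilon^{-2})$, whose distances include every positive integer up to $(\frac12-\varepsilon)n^2$.*

**What is not proved.** The full finiteness conjecture remains open. Corollary 2 excludes families of shapes at every large order. It does not exclude all shapes at any further order, such as $25$, and it does not replace the computations of [4, 11] at order $18$.

**Credit for methods.** Sidon-set arguments were applied to Leech trees in [12] and [10]. Section 3 adapts the difference count of Erdős and Turán [2], in the many-scale form that Erdős used for infinite Sidon sequences (see [7, Chapter II]). The new ingredients are to apply it to depths measured from the metric centre, and to bound the number of repetitions of a depth difference (Lemma 5). Section 4 uses the classical fact that the sum of two long arithmetic progressions with coprime steps contains an interval.

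## 2. Depths measured from the centre

In this section and the next, $T$ is as in Theorem 1, $V$ is its vertex set, and $D=\binom n2+g$.

Let $\alpha,\beta$ be the vertices at distance $D$. Root $T$ at the midpoint $c$ of the weighted path between them. If $c$ lies inside an edge, subdivide that edge at $c$. The new node is then used only as a root and is not a member of $V$.

Write $h(v)=d(c,v)$. Write $u\wedge v$ for the lowest common ancestor, or *meet*, of $u$ and $v$, where each node counts as its own ancestor and descendant. Then
$$d(u,v)=h(u)+h(v)-2h(u\wedge v). \tag{3}$$
For $v\in V$, define $a(v)=D/2-h(v)$.

**Lemma 4.** *The numbers $a(v)$ are nonnegative integers, and they are distinct except that $a(\alpha)=a(\beta)=0$. If they are listed as $a_1\le\dots\le a_n$, then*
$$a_j\le g+\binom{j-1}2\qquad(1\le j\le n).$$

*Proof.* The vertices $\alpha$ and $\beta$ lie below different children of $c$. So for each $v\in V$ we can choose $\omega(v)\in\{\alpha,\beta\}$ with $v\wedge\omega(v)=c$. By (3),
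$$d(v,\omega(v))=h(v)+D/2=D-a(v).$$
This is a positive integer not exceeding $D$, so $a(v)$ is a nonnegative integer.

If $u\ne v$ and $a(u)=a(v)$, distinctness of distances gives $\{u,\omega(u)\}=\{v,\omega(v)\}$. Hence $u=\omega(v)$ and $v=\omega(u)$, so $\{u,v\}=\{\alpha,\beta\}$.

Number the vertices so that $a(v_j)=a_j$. A pair containing some $v_i$ with $i\ge j$ has distance at most $h(v_i)+D/2\le D-a_j$. Thus every distance in $(D-a_j,D]$ is realised within $\{v_1,\dots,v_{j-1}\}$. This interval contains $a_j$ integers of $[1,D]$, and only $g$ integers of $[1,D]$ are not distances. Therefore $a_j-g\le\binom{j-1}2$. ∎

For an integer $\delta\ge1$, a *$\delta$-pair* is an ordered pair $(u,u')\in V^2$ with $h(u)-h(u')=\delta$. A *fork* is a node with at least two children. Every fork other than $c$ is a branch vertex of $T$.

**Lemma 5.** *Fix $\delta\ge1$.*

1. *The meets of all $\delta$-pairs lie on a single path descending from $c$.*
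2. *The lowest of these meets is the meet of at most three $\delta$-pairs. Each of the others is the meet of at most two.*
3. *At most one $\delta$-pair has a meet that is not a fork.*

*Proof.* We first show that any two different $\delta$-pairs $(u,u')$ and $(v,v')$ satisfy
$$u\wedge v'\ \ne\ u'\wedge v. \tag{4}$$
We have $h(u)+h(v')=h(u')+h(v)$. If (4) fails, then (3) gives $d(u,v')=d(u',v)$. If this distance is zero, then $u=v'$ and $u'=v$, so $\delta=-\delta$, which is impossible. Otherwise $\{u,v'\}=\{u',v\}$. Since $u\ne u'$, this forces $(u,u')=(v,v')$, again a contradiction. This proves (4).

*Part 1.* Let $w=u\wedge u'$ and $w'=v\wedge v'$. If neither is an ancestor of the other, then both sides of (4) equal $w\wedge w'$. So any two meets are comparable in the ancestor order, and they all lie on one descending path.

*Part 2.* Fix a meet $w$. Partition its descendants into *parts*: the singleton $\{w\}$ and the subtrees rooted at the children of $w$. Two distinct descendants have meet $w$ exactly when they lie in different parts.

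Represent each $\delta$-pair $(u,u')$ with meet $w$ by an arc from the part of $u$ to the part of $u'$. No arc is a loop. By (4), for any two of these arcs, the head of one is the tail of the other.

It follows that two arcs cannot have the same tail, or the same head, because one of them would then be a loop. Given one arc, at most one other arc therefore starts at its head, and at most one ends at its tail. So there are at most three arcs.

Now suppose that $w$ is not the lowest meet. Then some $\delta$-pair $(v,v')$ lies entirely inside one part $Q$. By (4), every $\delta$-pair $(u,u')$ with meet $w$ has $u\in Q$ or $u'\in Q$. At most one arc leaves $Q$ and at most one enters it, so there are at most two arcs.

*Part 3.* If the meet of a $\delta$-pair $(u,u')$ is not a fork, then one of $u,u'$ is an ancestor of the other. Hence $d(u,u')=\delta$. At most one unordered pair has this distance, and the depths determine its order. ∎

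Fix $m\ge1$. Call a pair of distinct vertices *exceptional* if its meet is an $m$-peripheral branch vertex other than $c$. Let $X$ be the number of unordered exceptional pairs, and put
$$R=2b_m(T)+4.$$

**Lemma 6.** *For each $\delta\ge1$, at most $R$ of the $\delta$-pairs are non-exceptional. If $m=1$, then $X=0$. If $m<n/2$, then $X\le\frac32mn$.*

*Proof.* By Lemma 5(1), at most $b_m(T)+1$ forks occur as meets of non-exceptional $\delta$-pairs; the extra one allows for $c$. By parts 2 and 3 of that lemma, the number of these pairs is at most
$$2(b_m(T)+1)+1+1=R.$$
No branch vertex is $1$-peripheral, so $X=0$ when $m=1$.

Let $m<n/2$. For an $m$-peripheral vertex $w\ne c$, let $C_w$ be the component of $T-w$ with at least $n-m$ vertices. There are two types of such $w$.

In the first type, $C_w$ consists of the non-descendants of $w$, so $w$ has at most $m$ descendants. Given a vertex $u$, all pairs containing $u$ whose meet is of this type lie among the descendants of the highest ancestor of $u$ of this type. So $u$ is in at most $m-1$ such pairs, and there are at most $mn/2$ in total.

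In the second type, $C_w$ is the subtree of a child of $w$. Any two vertices of this type are comparable, since $|C_w|>n/2$. If there are any, let $w^*$ be the lowest. A pair contained in $C_{w^*}$ has its meet strictly below $w^*$. So every pair whose meet is of the second type contains one of the at most $m$ vertices outside $C_{w^*}$. There are at most $mn$ such pairs. ∎

## 3. Proof of Theorem 1

Lemma 4 says that the sequence $(a_j)$ grows at most quadratically. Lemma 6 says that its differences repeat rarely. We compare the two through a second moment.

Put $L=mn$ and $G=g+L$, taking $m=1$ when proving (1). If $G\ge n^2/5$, the required inequality is immediate. So assume $G<n^2/5$. In particular $m<n/2$. Define
$$Z=\log\frac{2n^2}{G}>0,\qquad f(x)=\#\{j: a_j\le x<a_j+L\}\quad(x\in\mathbb R).$$

**Upper bound.** Expanding the square gives
$$\int f^2=\sum_{i,j}\max(0,\,L-|a_i-a_j|).$$
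By Lemma 4, exactly $n+2$ ordered pairs $(i,j)$ have $a_i=a_j$. Unordered pairs with $|a_i-a_j|=\delta\geq1$ correspond to $\delta$-pairs. Hence, by Lemma 6,
$$
\begin{aligned}
\int f^2&\le(n+2)L+2R\sum_{\delta=1}^{L-1}(L-\delta)+2XL\\
&=RL^2+(n+2-R)L+2XL\\
&\le(R+1)L^2+2XL.
\end{aligned}\tag{5}
$$
The last step uses $R\ge2$ and $n\le L$.

**Lower bound.** By Lemma 4,
$$a_j+L\le G+\tfrac12(j-1)^2.$$
So $f$ vanishes outside $J=[0,\,G+n^2/2]$. On $J$, let $\varphi(x)=\max(x,G)^{-1/2}$. Since $G<n^2/5$ and $0.7e<2$,
$$\int_J\varphi^2=1+\log\frac{G+n^2/2}{G}\le\log\frac{0.7e\,n^2}{G}\le Z.$$
Since $\varphi$ is nonincreasing,
$$
\int_J f\varphi\ \ge\ L\sum_{j=1}^n\frac1{\sqrt{G+(j-1)^2/2}}
\ \ge\ L\int_0^n\frac{du}{\sqrt{G+u^2/2}}
\ =\ \sqrt2\,L\operatorname{arsinh}\frac n{\sqrt{2G}}.
$$
As $\operatorname{arsinh}y\ge\log(2y)$ for $y>0$, the right side is at least $LZ/\sqrt2$. The Cauchy–Schwarz inequality now gives
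$$\int f^2\ \ge\ \frac{(LZ/\sqrt2)^2}{Z}=\frac{L^2Z}2. \tag{6}$$

**Conclusion.** Combining (5) and (6),
$$\log\frac{2n^2}{g+mn}=Z\le2R+2+\frac{4X}L=4b_m(T)+10+\frac{4X}{mn}.$$
For $m=1$ we have $X=0$, which gives (1). In general $4X/(mn)\le6$, which gives (2). ∎

## 4. Proof of Theorem 3

In a caterpillar, the distance between a leaf $u$ and a leaf $v$ attached further along the spine splits as a function of $u$ plus a function of $v$. We divide the leaves into $K$ groups and make both functions run through arithmetic progressions on each group. Each pair of groups then covers a long interval with little waste, and we place these $\binom K2$ intervals end to end. Each spine vertex carries many leaves, so the spine uses few vertices.

**Proposition 7.** *Let $K\ge2$, $H$ and $s$ be positive integers, with $s$ even and*
$$20H\le s\le H^2.$$
*Suppose that $(H,2H]$ contains at least $K$ primes. Then there is a weighted caterpillar with at most $(K+3)s$ vertices, at most $Ks/H$ of them on the spine, whose distances include every positive integer up to*
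$$\binom K2(s^2-10Hs).$$

*Proof.* Put $\Lambda=s^2-10Hs$. This is an even integer, and $\Lambda\ge s^2/2$.

**Step 1: arithmetic.** Choose distinct primes $p_0,\dots,p_{K-1}$ in $(H,2H]$. They are odd, since $H\ge20$. Let $n_k=p_kq_k$ be the largest odd multiple of $p_k$ not exceeding $s$. Index the primes so that $n_0\ge n_1\ge\dots\ge n_{K-1}$. Then
$$s-4H<n_k\le s.$$
For $k\ne l$, the prime $p_k$ does not divide $n_l$, since otherwise $n_l\ge p_kp_l>H^2\ge s$.

We claim that for $k<l$, every integer $z$ with $2Hs\le z<2Hs+\Lambda$ can be written as
$$z=p_kt+n_lt',\qquad 0\le t<n_k,\quad 0\le t'<n_l, \tag{7}$$
with $t,t'$ integers.

Choose $t\in\{0,\dots,n_l-1\}$ with $p_kt\equiv z\pmod{n_l}$. Then $t<n_k$ and $p_kt<2Hs\le z$. So $t'=(z-p_kt)/n_l$ is a nonnegative integer. Finally,
$$z<s^2-8Hs<(s-4H)^2<n_l^2,$$
so $t'<n_l$. This proves the claim.

**Step 2: the spine.** Take spine vertices $(k,j)$ for $0\le k<K$ and $0\le j<q_k$, in lexicographic order. Give them the positions
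$$\sigma(k,j)=\frac{p_k(n_k-1)j}2+\frac\Lambda2\left(\binom{k+1}2+k\right).$$
These are integers, because $n_k$ is odd and $\Lambda$ is even.

The first term is nonnegative and strictly increasing in $j$. It is less than $s^2/2\le\Lambda$, because $p_kj<n_k\le s$. The second term increases by $(k+2)\Lambda/2\ge\Lambda$ when $k$ increases by one. So $\sigma$ is strictly increasing along the spine. Join consecutive spine vertices by an edge whose weight is the difference of their positions.

**Step 3: the leaves.** To the spine vertex $(k,j)$ attach leaves $v=(k,j,i)$ for $0\le i<p_k$. The leaves with first coordinate $k$ form *group $k$*. Define
$$x(v)=p_k(q_ki+j)-k\Lambda,\qquad y(v)=n_k(i+p_kj)+\binom{k+1}2\Lambda.$$
Since $p_kq_k=n_k$, we have $y(v)-x(v)=2\sigma(k,j)$. Give the edge at $v$ the weight
$$r(v)=1+\frac{x(v)+y(v)}2=1+x(v)+\sigma(k,j)=1+y(v)-\sigma(k,j).$$
This is an integer. It is positive because $\binom{k+1}2\ge k$, so that $x(v)+y(v)\geq0$.

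If leaves $u$ and $v$ are attached at positions $\sigma_u<\sigma_v$, then
$$d(u,v)=r(u)+(\sigma_v-\sigma_u)+r(v)=2+x(u)+y(v). \tag{8}$$

**Step 4: the distances.** As $(j,i)$ ranges over group $k$, each of the two expressions $q_ki+j$ and $i+p_kj$ takes every value in $\{0,\dots,n_k-1\}$. Fix $k<l$. By (8), the distances between groups $k$ and $l$ are the numbers
$$2+\left(\binom{l+1}2-k\right)\Lambda+p_kt+n_lt',\qquad 0\le t<n_k,\quad0\le t'<n_l.$$
By (7), they include every integer in
$$\bigl[\,2+2Hs+\nu\Lambda,\ \ 2+2Hs+(\nu+1)\Lambda\,\bigr),\qquad\text{where } \nu=\binom{l+1}2-k.$$

For fixed $l$, as $k$ runs over $0,\dots,l-1$, the number $\nu$ runs over $\binom l2+1,\dots,\binom{l+1}2$. So, over all pairs $k<l$, it takes every value $1,\dots,\binom K2$. The distances therefore include every integer in
$$\left[\,2+2Hs+\Lambda,\ \ 2+2Hs+\left(\binom K2+1\right)\Lambda\right).$$
The left endpoint is $s^2-8Hs+2$, which is at most $s^2$.

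To cover the smaller integers, attach $2s$ further leaves to one spine vertex: $s$ leaves with weights $1,2,\dots,s$, and $s$ leaves with weights $s,2s,\dots,s^2$. This star realises every number $i+sj$ with $1\le i\le s$ and $0\le j\le s$, and hence every integer in $[1,s^2]$. All positive integers up to $\binom K2\Lambda$ are now distances.

**Step 5: the order.** The spine has $\sum_kq_k\le Ks/H$ vertices. This is at most $s$, because $K\le H$. There are $\sum_kn_k+2s\le(K+2)s$ attached leaves. The total is at most $(K+3)s$. ∎

*Proof of Theorem 3.* For large $n$, put
$$K=\left\lceil(n/\log n)^{1/3}\right\rceil,\qquad H=\lceil2K\log K\rceil,$$
and let $s$ be the largest even integer not exceeding $n/(K+3)$.

Then $s\sim3K^2\log K$. So $20H\le s\le H^2$ for large $n$, and $H/s=O(1/K)$. By the prime number theorem, $(H,2H]$ contains $(2+o(1))K$ primes. Proposition 7 therefore applies, and we add leaves to the spine until the order is exactly $n$. Since $Ks=n(1-O(1/K))$,
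$$\ell(n)\ \ge\ \frac{K^2s^2}2\left(1-\frac1K\right)\left(1-\frac{10H}s\right)=\frac{n^2}2-O\!\left(\frac{n^2}K\right).$$
Together with the trivial bound $\ell(n)\le\binom n2$, this proves the first assertion.

For the last assertion, fix $K\ge20$, define $s$ as before, and take $H=\lfloor s/K\rfloor$. The hypotheses of Proposition 7 hold for all large $n$, and $H/s\le1/K$. The same calculation shows that the caterpillar covers every positive integer up to $(\frac12-O(1/K))n^2$, with an absolute implied constant. Its spine has at most $Ks/H=K^2+o(1)$ vertices, so its hop diameter is $O(K^2)$. Taking $K=\lceil C/\varepsilon\rceil$ for a large absolute constant $C$ completes the proof. ∎

**Remark.** The two theorems show that the two natural relaxations of Leech's condition behave differently. If a tree of hop diameter $\Delta$ has all its distances distinct and $n$ is large, then its largest distance exceeds $\binom n2$ by a proportion at least $e^{-O(\Delta)}$. If repeated distances are allowed, the covered initial interval can fall short of $\binom n2$ by a proportion $O(\Delta^{-1/2})$, and by a proportion $o(1)$ when the shape is unrestricted. In particular, the finiteness conjecture cannot be proved through a bound of the form $\ell(n)\le(\frac12-\eta)n^2$ with $\eta>0$ fixed. I do not know whether there are distinct-distance trees with largest distance $(\frac12+o(1))n^2$.

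## References

1. W. Calhoun, K. Ferland, L. Lister, J. Polhill, Minimal distinct distance trees, *J. Combin. Math. Combin. Comput.* 61 (2007), 33–57.
2. P. Erdős, P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *J. London Math. Soc.* 16 (1941), 212–215.
3. B. Georgiev, J. Gómez-Serrano, T. Tao, A. Z. Wagner, Mathematical exploration and discovery at scale, arXiv:2511.02864.
4. M. Ghodsi, Nonexistence of a Leech tree of order 18: a computer-assisted proof, arXiv:2609.20492.
5. M. J. E. Golay, Notes on the representation of $1,2,\dots,n$ by differences, *J. London Math. Soc.* (2) 4 (1972), 729–734.
6. R. K. Guy, *Unsolved Problems in Number Theory*, 3rd ed., Springer, 2004.
7. H. Halberstam, K. F. Roth, *Sequences*, Clarendon Press, Oxford, 1966.
8. J. Leech, On the representation of $1,2,\dots,n$ by differences, *J. London Math. Soc.* 31 (1956), 160–169.
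9. J. Leech, Another tree labelling problem, *Amer. Math. Monthly* 82 (1975), 923–925.
10. T. Luo, L. Yu, A graph labeling problem, *Involve* 17 (2024), 327–335.
11. L. Meng, There is no Leech tree on 18 vertices, and no Leech spider of order at least five, with a leaf-deletion bound at order 25, preprint, 2026, doi:10.5281/zenodo.22573641.
12. L. A. Székely, H. Wang, Y. Zhang, Some non-existence results on Leech trees, *Bull. Inst. Combin. Appl.* 44 (2005), 37–45.
13. H. Taylor, Odd path sums in an edge-labeled tree, *Math. Mag.* 50 (1977), 258–259.
14. S. Varghese, A. Lakshmanan S., S. Arumugam, Two classes of non-Leech trees, *Electron. J. Graph Theory Appl.* 8 (2020), 205–210.
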